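\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\rm E}}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\mathbf t}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the tree expansion for fractional
stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ solve a stochastic differential equation with drift, driven by a
fractional Brownian motion of Hurst index $H$. Neuenkirch, Nourdin,
R\"o{\ss}ler and Tindel expanded $\E f(X_t)$ over rooted trees. Their
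expansion is asymptotic for $H>1/3$, and converges at all times for $H>1/2$
under a growth condition. We prove both statements by working with the
ordinary differential equations driven by piecewise linear interpolations
of the noise. The first follows from one bound for small driving paths and a
dilation. The second follows by dominated convergence, without Malliavin
calculus or second moment estimates for iterated integrals. The argument also
removes the hypothesis on gradients from the growth condition and covers
$H=1/2$.
\end{abstract}

\section{Introduction}

This article is concerned with the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t^a=a+\int_0^t\sigma(X_s^a)\,dB_s+\int_0^t b(X_s^a)\,ds ,
\end{equation}
in which $a\in\R^n$, the coefficients are smooth, and $B$ is a
$d$-dimensional fractional Brownian motion (fBm) of index $H\in(1/3,1)$. The
equation is read in the pathwise (Stratonovich) sense, and we wish to expand
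\[
P_tf(a)=\E f(X_t^a)
\]
in powers of $t$. Baudoin and Coutin \cite{BC} did this for $b=0$ and small
times, and R\"o{\ss}ler \cite{Ro} gave an expansion over trees for $H=1/2$.
The general result is Theorem 2.4 of Neuenkirch, Nourdin, R\"o{\ss}ler and
Tindel \cite{NNRT}. Its first part is an expansion with remainder
$O(t^{(m+1)H})$. Its second part says that, for $H>1/2$, the full series
converges to $P_tf(a)$ when the $k$-fold derivatives of $f$ along the vector
fields, and their gradients, grow at most like $K^k(k!)^\kappa$ with
$\kappa<1/2$.

In \cite{NNRT} the first part rests on the calculus of controlled paths and on
moment bounds for the solution. The second rests on Malliavin calculus: it
needs moments of the Malliavin derivative of $X^a$, together with factorial
$L^2$ bounds for the iterated integrals of $(t,B_t)$ and for their Malliavin
derivatives.

Other tools are available today. The first part can be approached through
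Euler estimates of arbitrary order. Extending work of Davie \cite{Da}, Friz
and Victoir \cite{FV08} proved these with sub-Riemannian geodesics; see
\cite{Ba,ABZ} for other treatments of such remainders. Pathwise remainders
with factorial decay were obtained by Baudoin and Zhang \cite{BZ} through
fractional calculus, and by Boedihardjo, Lyons and Yang \cite{BLY} through the
neo-classical inequality. However, averaging the latter bound against the
Gaussian moments of the $p$-variation norm reaches only $\kappa<H-1/2$, and
the probabilistic refinement in \cite{BZ} takes its $L^2$ bounds from
\cite{BC,NNRT}. Passeggeri \cite{Pa} found the sharp bound for the expected
iterated integrals of $B$ when $H>1/2$. This controls the terms of the
driftless series, but does not identify its sum.

Our proof uses none of these estimates. We interpolate $B$ linearly and apply
Taylor's formula to the resulting ordinary differential equation. There are
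two simplifications.
\begin{enumerate}
\item {\it Small times.} Each term of the remainder is a coordinate of the
solution of a larger equation. Since small driving paths give bounded
solutions, a dilation of the path yields the correct power, whatever the order
$m$. We need no induction on $m$ and no moment of the solution.
\item {\it Fixed times.} We sum the Taylor series {\it before} refining the
interpolation. For a fixed mesh the remainder tends to zero for trivial
reasons. When the mesh is refined, only the expectations of the iterated
integrals have to be dominated. These are nonnegative, and those of length $k$
add up to $\E(t+B^1_t+\dots+B^d_t)^k/k!$ for every mesh.
\end{enumerate}

Several ingredients are borrowed, although we prove them here. The bound for
small paths is obtained by Davie's argument \cite{Da}, with the halving of
intervals used in \cite{FV08}. Inserting a scale parameter is classical in
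stochastic Taylor expansions \cite{BA,BZ}, and the passage from words to trees
is that of \cite{Ro,NNRT}. Nonnegativity, proved by interpolation and Wick's
formula, is Proposition 5.5 of \cite{NNRT}, where it is a step towards the
$L^2$ bounds. Our Lemma \ref{positive} is also close to the bound of \cite{Pa}
and, for $H=1/2$, to \cite[Proposition 2.5]{ABPR}. The contribution of this
article is the two arguments listed above, which we have not seen used for
this theorem.

Section 2 states the theorem and the one fact that we take from rough path
theory, namely that the interpolated equations converge to \eqref{sde}.
Section 3 is deterministic, Section 4 deals with the interpolated fBm, and
Section 5 contains the proof of the theorem.

\section{Main result}

The components $B^1,\dots,B^d$ are independent continuous centered Gaussian
processes with $B^j_0=0$ and $\E(B^j_t-B^j_s)^2=|t-s|^{2H}$. In particular $B$
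has stationary increments, and $B_{c\,\cdot}$ has the law of $c^HB$. We put
$B^0_t=t$ and $V_0=b$, and call $V_1,\dots,V_d$ the columns of $\sigma$.
Throughout we assume:
\begin{itemize}
\item[(A)] $f,V_0,\dots,V_d$ are of class $C_b^\infty$, that is, smooth and
bounded, with bounded derivatives of every order.
\end{itemize}
Let $\D^j=V_j\cdot\nabla$. For a word $\al=(\al_1,\dots,\al_k)$ in the letters
$0,\dots,d$, of length $|\al|=k$, and a path $x$, set
\[
\D^\al=\D^{\al_1}\cdots\D^{\al_k},\qquad
x^\al_{st}=\int_{s<s_1<\dots<s_k<t}dx^{\al_1}_{s_1}\cdots dx^{\al_k}_{s_k}.
\]
For the empty word these are the identity and $1$. We also write $x_I^\al$
when $I=[s,t]$. Give the letter $0$ weight $1$ and the other letters weight
$H$, and let $\rho(\al)\ge H|\al|$ be the total weight of $\al$.

\subsection{The solution of the fractional SDE}

A piecewise linear path $x:[0,1]\to\R^{d+1}$ drives the ordinary differential
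equation
\begin{equation}\label{ode}
dy_s=\sum_{j=0}^dV_j(y_s)\,dx^j_s,\qquad y_0=a .
\end{equation}
Given $t>0$, let $x^N$ interpolate $s\mapsto(B^0_{ts},\dots,B^d_{ts})$ linearly
between the multiples of $2^{-N}$ in $[0,1]$, and let $y^N$ be the
corresponding solution of \eqref{ode}. The Wong--Zakai theorem for fBm states
that, for $H>1/3$ and under (A),
\begin{equation}\label{WZ}
y^N_1\longrightarrow X^a_t\quad\text{and}\quad
x^{N,\al}_{01}\longrightarrow B^\al_{0t}\quad
\text{in probability as $N\to\infty$, for every $\al$.}
\end{equation}
This is the construction of the solution and of the iterated integrals due to
Lyons \cite{Ly} and Coutin and Qian \cite{CQ}; for $H>1/2$ it is the continuity
of Young integrals and equations. See \cite[Chapters 9--12 and 15]{FV10} for an
account that includes the drift. Gubinelli's formulation \cite{Gu}, adopted in
\cite{NNRT}, gives the same objects \cite[Chapters 8--10]{FH}. We take this
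well-posedness theory as known, and use nothing from it but the qualitative
statement \eqref{WZ}.

\subsection{Rooted trees and the expansion of $P_t$}

We keep the notation of \cite{Ro,NNRT} for trees.

\begin{definition}
A monotonically labelled tree $\tr$ has nodes $1,\dots,l(\tr)$, node $1$ being
the root. Each node $i\ge2$ has a parent smaller than $i$, and is either
deterministic or stochastic. The number of stochastic nodes is $s(\tr)$, and
$LTS(S)$ is the set of trees for which this number is even.
\end{definition}

Each node $i\ge2$ carries a colour $c_i$. Deterministic nodes have colour $0$,
and the colours of the stochastic nodes are free indices
$j_1,\dots,j_{s(\tr)}\in\{1,\dots,d\}$. Starting from the leaves, attach to a
node $i\ge2$ with children $i_1,\dots,i_p$ the vector field
$F_i=V_{c_i}^{(p)}(F_{i_1},\dots,F_{i_p})$, where $V^{(p)}$ is the $p$th
derivative of $V$. The same rule at the root, with $f$ in place of $V_{c_i}$,
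defines the elementary differential $F(\tr)$. Finally, with
$c=(c_2,\dots,c_{l(\tr)})$, put $\mathcal I_\tr(1)_{0,1}=B^c_{01}$ and
$\rho(\tr)=\rho(c)$. The trees with $k+1$ nodes contribute
\[
S_k(t)=\sum_{\substack{\tr\in LTS(S)\\ l(\tr)=k+1}}\;
\sum_{j_1,\dots,j_{s(\tr)}=1}^d
F(\tr)(a)\,\E\big(\mathcal I_\tr(1)_{0,1}\big)\,t^{\rho(\tr)} .
\]
Set $A_k=\max_{|\al|=k}\|\D^\al f\|_\infty$, which is finite by (A).

\begin{theorem}\label{main}
Assume {\rm (A)}.
\begin{enumerate}
\item Let $H>1/3$. For every integer $m\ge0$ there is a constant $C$ such that
\[
\Big|P_tf(a)-\sum_{k=0}^mS_k(t)\Big|\le C\,t^{(m+1)H},
\qquad t\in[0,1],\ a\in\R^n .
\]
\item Let $H\ge1/2$, and suppose that for some $K>0$ and $\kappa\in[0,1/2)$,
\begin{equation}\label{growth}
A_k\le K^k(k!)^\kappa\quad\text{for all large $k$.}
\end{equation}
Then, for all $t\ge0$ and $a\in\R^n$,
\[
P_tf(a)=\sum_{k=0}^\infty S_k(t),\qquad
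|S_k(t)|\le\frac{A_k}{k!}\,\E\big(t+B^1_t+\dots+B^d_t\big)^k ,
\]
and these bounds are summable in $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
{\bf (1)} This contains Theorem 2.4 of \cite{NNRT}, whose second part assumes
in addition that $H>1/2$ and that the gradients $\nabla\D^\al f$ obey
\eqref{growth} too. As there, the sum over all trees means the limit of the
sums over $l(\tr)\le m+1$.

\smallskip\noindent
{\bf (2)} For $t\le T$ and $k\ge1$, the bound in the second part is at most
$(Ct^H)^k(k!)^{\kappa-1/2}$. Since $(p+q)!\ge p!\,q!$, truncating the series
after $S_m$ therefore gives an error of at most
$(C't^H)^{m+1}((m+1)!)^{\kappa-1/2}$, with $C'$ independent of $m$ and
$t\in[0,T]$.
\end{remark}

\section{Some estimates for ordinary differential equations}

In this section all driving paths are deterministic, piecewise linear and
defined on $[0,1]$. Let $y$ solve \eqref{ode}. For a function $g$ and a word
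$\al$ of length $k\ge1$, write
\[
I_\al(g)=\int_{0<s_1<\dots<s_k<1}g(y_{s_1})\,
dx^{\al_1}_{s_1}\cdots dx^{\al_k}_{s_k}.
\]
Iterating the chain rule
$g(y_s)=g(a)+\sum_j\int_0^s\D^jg(y_r)\,dx^j_r$ gives Taylor's formula
\begin{equation}\label{taylor}
R_m(x):=f(y_1)-\sum_{|\al|\le m}\D^\al f(a)\,x^\al_{01}
=\sum_{|\al|=m+1}I_\al(\D^\al f).
\end{equation}
The rest of the section is needed only for the first part of the theorem.

Fix $\ga\in(1/3,H)$. For a path $x$ with any number of components, put
\[
\|x\|=\sup_I\ \max_{|\al|\in\{1,2\}}\frac{|x^\al_I|^{1/|\al|}}{|I|^{\ga}},
\]
where $I$ runs over the dyadic intervals $[p2^{-k},(p+1)2^{-k}]\subset[0,1]$.
This quantity is finite, vanishes only for constant paths, and satisfies
$\|\lambda x\|=\lambda\|x\|$ for $\lambda>0$.

\begin{lemma}\label{small}
Let $(W_i)$ be a finite family of $C_b^\infty$ vector fields on a Euclidean
space. There is $\eta>0$ such that, if $\|z\|\le\eta$, every solution of
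$dv=\sum_iW_i(v)\,dz^i$ satisfies $\sup_{s\le1}|v_s-v_0|\le10$.
\end{lemma}

\begin{proof}
Repeated indices are summed, $\eta\le1$, and $C$ depends only on the vector
fields. Put $W_{ij}=W_j'W_i$ and
\[
J_{st}=v_t-v_s-W_i(v_s)z^i_{st}-W_{ij}(v_s)z^{ij}_{st}.
\]
Call a dyadic interval $[s,t]$ of length $h$ {\it good} if
$|J_{st}|\le h^{3\ga}$. For $\eta$ small, a good interval satisfies
\begin{equation}\label{good}
|v_t-v_s|\le2h^\ga,\qquad |v_t-v_s-W_i(v_s)z^i_{st}|\le2h^{2\ga}.
\end{equation}
Taylor's formula gives $|J_{st}|\le C_zh^3$ for a constant $C_z$ depending on
$z$, so all sufficiently short dyadic intervals are good.

Suppose that both halves $[s,u]$ and $[u,t]$ of $[s,t]$ are good. From
$z^{ij}_{st}=z^{ij}_{su}+z^{ij}_{ut}+z^i_{su}z^j_{ut}$ we get
\[
J_{st}-J_{su}-J_{ut}
=\big[W_j(v_u)-W_j(v_s)-W_{ij}(v_s)z^i_{su}\big]z^j_{ut}
+\big[W_{ij}(v_u)-W_{ij}(v_s)\big]z^{ij}_{ut}.
\]
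The first bracket differs from $W_j'(v_s)(v_u-v_s-W_i(v_s)z^i_{su})$ by at most
$C|v_u-v_s|^2$. By \eqref{good} on $[s,u]$, the two brackets are thus bounded
by $Ch^{2\ga}$ and $Ch^\ga$ respectively, whence
\[
|J_{st}|\le(2^{1-3\ga}+C\eta)\,h^{3\ga}.
\]
As $3\ga>1$, we may choose $\eta$ with $2^{1-3\ga}+C\eta\le1$. Then $[s,t]$ is
good, and by induction so is every dyadic interval. The binary expansion of $s$
cuts $[0,s)$ into dyadic intervals of distinct lengths, so \eqref{good} gives
$|v_s-v_0|\le2\sum_{k\ge0}2^{-k/3}<10$.
\end{proof}

A dilation now turns this bound into remainder estimates of every order.

\begin{proposition}\label{rem}
For every $m\ge0$ there is a constant $C$, independent of $a$ and $x$, such
that $|R_m(x)|\le C\|x\|^{m+1}$.
\end{proposition}

\begin{proof}
We may assume $\|x\|>0$.

\smallskip\noindent
{\it Step 1: Small paths.} Fix $g\in C_b^\infty$ and a word $\al$ of length
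$k\ge1$. Choose $\chi\in C_b^\infty(\R)$ with $\chi(r)=r$ for $|r|\le10$. For
$\lambda\ge1$, adjoin to \eqref{ode} the scalar equations
\[
dw^1=g(y)\,d(\lambda x^{\al_1}),\qquad
dw^i=\chi(w^{i-1})\,d(\lambda x^{\al_i})\quad(2\le i\le k),\qquad w_0=0 .
\]
The pair $(y,w)$ solves an equation driven by $z=(x,\lambda x)$, whose vector
fields are $C_b^\infty$ and do not depend on $\lambda$, $x$ or $a$. Let $\eta$
be given by Lemma \ref{small} for these vector fields. If $\|x\|\le\eta$, take
$\lambda=\eta/\|x\|$, so that $\|z\|=\lambda\|x\|=\eta$. Then $|w^i|\le10$ on
$[0,1]$ for all $i$. Hence $\chi(w^i)=w^i$ and $w^k_1=\lambda^kI_\al(g)$, which
shows that
\begin{equation}\label{hom}
|I_\al(g)|\le10\,\eta^{-k}\|x\|^k\qquad\text{if }\|x\|\le\eta .
\end{equation}
Applied to the finitely many terms on the right of \eqref{taylor}, this proves
the proposition when $\|x\|\le\eta_0$, for some $\eta_0>0$.

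\smallskip\noindent
{\it Step 2: Large paths.} With $g=1$, \eqref{hom} reads
$|x^\al_{01}|\le C_\al\|x\|^{|\al|}$. Both sides are homogeneous of degree
$|\al|$, so this holds for every $x$. When $\|x\|>\eta_0$, the definition of
$R_m$ therefore gives
\[
|R_m(x)|\le\|f\|_\infty+C\sum_{k=0}^m\|x\|^k\le C'\|x\|^{m+1}.\qedhere
\]
\end{proof}

\section{Interpolation of fBm}

We use two standard facts on Gaussian families
\cite[Theorems 1.28 and 6.12]{Ja}. The first is Wick's formula: the mean of a
product of centered jointly Gaussian variables is the sum, over all pairings of
the factors, of the products of the covariances of the pairs. The second is
that a sequence of polynomials of bounded degree in a Gaussian family converges
in every $L^q$, $q<\infty$, as soon as it converges in probability.

Now $x^{N,\al}_{01}$ is a polynomial of degree at most $|\al|$ in the values of
$B$, and $f$ is bounded and continuous. So \eqref{WZ} implies
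\begin{equation}\label{limits}
\E f(y^N_1)\to P_tf(a),\qquad
x^{N,\al}_{01}\to B^\al_{0t}\quad\text{in $L^q$ for all $q<\infty$.}
\end{equation}
The next lemma is the usual first step of Kolmogorov's criterion.

\begin{lemma}\label{moments}
For every $q\ge1$ there is a constant $C$ such that $\E\|x^N\|^q\le Ct^{qH}$
for all $N\ge0$ and $t\in(0,1]$.
\end{lemma}

\begin{proof}
By Jensen's inequality we may assume $q(H-\ga)>1$. Let $|\al|\in\{1,2\}$, and
denote by $\xi_N^\al$ the variable $x^{N,\al}_{01}$ for $t=1$. By
\eqref{limits}, the sequence $(\xi^\al_N)_N$ is bounded in $L^q$. Let $I$ be a
dyadic interval of length $2^{-k}$. If $k\le N$, stationarity of the increments
and scaling show that $x^{N,\al}_I$ has the law of
$(t|I|)^{\rho(\al)}\xi^\al_{N-k}$. Thus
\[
\|x^{N,\al}_I\|_{L^q}\le C\,(t|I|)^{H|\al|}.
\]
This persists for $k>N$, because halving an interval on which $x^N$ is affine
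multiplies the iterated integral by $2^{-|\al|}\le2^{-H|\al|}$. Bounding the
supremum in $\|x^N\|^q$ by a sum, we obtain
\[
\E\|x^N\|^q\le C\,t^{qH}\sum_{k\ge0}2^k\,2^{-kq(H-\ga)}\le C't^{qH}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We first rewrite $S_k(t)$ as a sum over words, and then treat the two parts of
the theorem separately. The case $t=0$ is trivial, so let $t>0$.

\subsection{From rooted trees to words}

\begin{lemma}\label{trees}
For every $k\ge0$,
\[
S_k(t)=\lim_{N\to\infty}S_k^N(t),\qquad\text{where}\quad
S_k^N(t)=\sum_{|\al|=k}\D^\al f(a)\,\E x^{N,\al}_{01}.
\]
\end{lemma}

\begin{proof}
Put $e_\al=\E B^\al_{01}$. By scaling and \eqref{limits},
$\E x^{N,\al}_{01}\to e_\al t^{\rho(\al)}$.

By Leibniz's rule, $\D^jF(\tr)$ is the sum of the elementary differentials of
the trees obtained by attaching a leaf, with label $l(\tr)+1$ and colour $j$,
to one of the nodes of $\tr$. Every coloured tree with at least two nodes
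arises exactly once in this way. By induction, $\D^\al f$ is the sum of
$F(\tr)$ over the trees whose colours $(c_2,\dots,c_{k+1})$ form the reversed
word $\bar\al=(\al_k,\dots,\al_1)$. For these trees $\rho(\tr)=\rho(\al)$ and
$\E(\mathcal I_\tr(1)_{0,1})=e_{\bar\al}$.

It remains to check that $e_{\bar\al}=e_\al$, and that $e_\al=0$ when $\al$ has
an odd number of nonzero letters. Take $t=1$. Since $(B_1-B_{1-s})_{s\le1}$ is
an fBm, the path $s\mapsto x^N_1-x^N_{1-s}$ has the law of $x^N$, and its
iterated integral of index $\al$ is $x^{N,\bar\al}_{01}$. Replacing $B$ by $-B$
also preserves the law, and multiplies $x^{N,\al}_{01}$ by $-1$ for each
nonzero letter. Both claims follow by taking expectations and letting
$N\to\infty$.
\end{proof}

\subsection{The remainder term for $H>1/3$}

Let $t\le1$. By \eqref{taylor}, Proposition \ref{rem} and Lemma \ref{moments},
\[
\Big|\E f(y_1^N)-\sum_{k=0}^mS_k^N(t)\Big|=|\E R_m(x^N)|
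\le C\,\E\|x^N\|^{m+1}\le C't^{(m+1)H},
\]
with $C'$ independent of $N$, $t$ and $a$. Letting $N\to\infty$, with
\eqref{limits} and Lemma \ref{trees}, proves the first part of the
theorem.\qed

\subsection{Convergence of the series for $H\ge1/2$}

Put $G=t+B^1_t+\dots+B^d_t$.

\begin{lemma}\label{positive}
If $H\ge1/2$, then for all $k$ and $N$,
\[
\sum_{|\al|=k}\big|\E x^{N,\al}_{01}\big|=\frac{\E G^k}{k!}.
\]
\end{lemma}

\begin{proof}
On a grid of mesh $h$, two increments of $B^j$ ($j\ge1$) lying $p$ steps apart
have covariance $\frac12h^{2H}(|p+1|^{2H}+|p-1|^{2H}-2|p|^{2H})$, which is
nonnegative by convexity of $|\cdot|^{2H}$. Distinct components are
independent. So the derivatives $\dot x^{N,j}_s$, $j\ge1$, form a centered
Gaussian family with nonnegative covariances, while $\dot x^{N,0}_s=t$. Wick's
formula gives
$\E(\dot x^{N,\al_1}_{s_1}\cdots\dot x^{N,\al_k}_{s_k})\ge0$, and hence
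$\E x^{N,\al}_{01}\ge0$. We may therefore drop the absolute values. Finally,
the function $\varphi=\sum_{j=0}^d\dot x^{N,j}$ has integral $G$ over $[0,1]$,
so
\[
\sum_{|\al|=k}x^{N,\al}_{01}
=\int_{0<s_1<\dots<s_k<1}\varphi(s_1)\cdots\varphi(s_k)\,ds_1\cdots ds_k
=\frac{G^k}{k!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
If $L$ is a finite sum of absolute values of Gaussian variables, constants
included, then $\|L\|_{L^k}\le C_L\sqrt k$ by Minkowski's inequality. Since
$k^k\le e^kk!$ and $\kappa<1/2$, condition \eqref{growth} implies
\begin{equation}\label{summable}
\sum_{k\ge0}\frac{A_k}{k!}\,\E L^k<\infty .
\end{equation}

\noindent
{\it Step 1: Let $m\to\infty$ with $N$ fixed.} The length
$L_N=\sum_j\int_0^1|\dot x^{N,j}_s|\,ds$ is such a finite sum. By
\eqref{taylor} and \eqref{summable},
\[
\E|R_m(x^N)|\le\frac{A_{m+1}}{(m+1)!}\,\E L_N^{m+1}\longrightarrow0 .
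\]
No uniformity in $N$ is needed here. We conclude that, for every $N$,
\begin{equation}\label{series}
\E f(y^N_1)=\sum_{k=0}^\infty S^N_k(t).
\end{equation}

\noindent
{\it Step 2: Let $N\to\infty$.} Lemma \ref{positive} gives
$|S_k^N(t)|\le A_k\,\E G^k/k!$. This bound does not depend on $N$, and it is
summable by \eqref{summable} with $L=|G|$. By Lemma \ref{trees} it holds for
$S_k(t)$ as well, and by dominated convergence the right side of
\eqref{series} tends to $\sum_kS_k(t)$. The left side tends to $P_tf(a)$ by
\eqref{limits}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPR} E. Abi Jaber, D. Bastide, R. P\'echeul and C. Rey.
Convergence rates for truncated and discretised signature expansions.
arXiv:2611.16087 (2026).

\bibitem{ABZ} L. Agabiti, A. Bonicelli and L. Zambotti. Remainders of
generalised Taylor expansions and a priori bounds for rough differential
equations. arXiv:2607.18635 (2026).

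\bibitem{Ba} I. Bailleul. Flows driven by rough paths.
{\it Rev. Mat. Iberoam.} {\bf 31} (2015). arXiv:1203.0888.

\bibitem{BC} F. Baudoin and L. Coutin. Operators associated with a stochastic
differential equation driven by fractional Brownian motions.
{\it Stochastic Process. Appl.} {\bf 117} (2007), 550--574.

\bibitem{BZ} F. Baudoin and X. Zhang. Taylor expansion for the solution of a
stochastic differential equation driven by fractional Brownian motions.
{\it Electron. J. Probab.} {\bf 17} (2012). arXiv:1112.2760.

\bibitem{BA} G. Ben Arous. Flots et s\'eries de Taylor stochastiques.
{\it Probab. Theory Related Fields} {\bf 81} (1989), 29--77.

\bibitem{BLY} H. Boedihardjo, T. Lyons and D. Yang. Uniform factorial decay
estimate for the remainder of rough Taylor expansion. arXiv:1502.04116 (2015).

\bibitem{CQ} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis
and fractional Brownian motions. {\it Probab. Theory Related Fields} {\bf 122}
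(2002), 108--140.

\bibitem{Da} A. M. Davie. Differential equations driven by rough paths: an
approach via discrete approximation. {\it Appl. Math. Res. Express} (2007),
Art. ID abm009.

\bibitem{FH} P. Friz and M. Hairer. {\it A Course on Rough Paths}. Second
edition, Springer, 2020.

\bibitem{FV08} P. Friz and N. Victoir. Euler estimates for rough differential
equations. {\it J. Differential Equations} {\bf 244} (2008), 388--412.

\bibitem{FV10} P. Friz and N. Victoir. {\it Multidimensional Stochastic
Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{Gu} M. Gubinelli. Controlling rough paths. {\it J. Funct. Anal.}
{\bf 216} (2004), 86--140.

\bibitem{Ja} S. Janson. {\it Gaussian Hilbert Spaces}. Cambridge University
Press, 1997.

\bibitem{Ly} T. Lyons. Differential equations driven by rough signals.
{\it Rev. Mat. Iberoam.} {\bf 14} (1998), 215--310.

\bibitem{NNRT} A. Neuenkirch, I. Nourdin, A. R\"o{\ss}ler and S. Tindel. Trees
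and asymptotic developments for fractional stochastic differential equations.
arXiv:math/0611306 (November 2006).

\bibitem{Pa} R. Passeggeri. Some results on the signature and cubature of the
fractional Brownian motion for $H>1/2$. arXiv:1609.07352 (2016).

\bibitem{Ro} A. R\"o{\ss}ler. Stochastic Taylor expansions for the expectation
of functionals of diffusion processes. {\it Stochastic Anal. Appl.} {\bf 22}
(2004), 1553--1576.

\end{thebibliography}

\end{document}
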